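\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tO}{\widetilde O}
\newcommand{\E}{\mathbb E}
\newcommand{\cT}{\mathcal T}

\title{The number of graceful permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A permutation of $\{0,\dots,n-1\}$ is graceful if its consecutive absolute differences form a permutation of $\{1,\dots,n-1\}$. We prove that there are $\bigl((1+o(1))\sqrt{2\pi n}/e^2\bigr)^n$ graceful permutations. The best previous lower bound was $\Omega(2.37^n)$, and it was an open problem to find an exponential upper bound. We also show that a typical graceful permutation obeys a Gaussian limit law.
\end{abstract}

\maketitle

\section{Introduction}

Slater and V\'elez \cite{SV} studied permutations of the positive integers whose consecutive absolute differences are again a permutation. Floros \cite{Fl} recently answered their question by showing that their greedy permutation has this property. The finite permutations with the same property are the \emph{graceful permutations}, or graceful labellings of the path. Here existence is trivial, since $0,n-1,1,n-2,\dots$ is an example. The basic problem is to find their number $G(n)$.

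Kl{\o}ve proved $G(n)=\Omega(1.521^n)$ in 1995 (see \cite{Ad}). Aldred, \v Sir\'a\v n and \v Sir\'a\v n \cite{ASS} obtained $\Omega((5/3)^n)$. The best previous bound that we know of is $\Omega(2.37^n)$, due to Adamaszek \cite{Ad}, who left open the problem of finding an exponential upper bound. Exact values are recorded for $n\le41$ \cite{OEIS}, and lower bounds on $G(n)$ have been used to count triangular embeddings of complete graphs \cite{GRS}. The different problem of counting graceful labellings of all trees together is studied in \cite{Li}.

We show that no exponential upper bound exists, and we determine $G(n)^{1/n}$ asymptotically.

\begin{theorem}\label{main}
We have
\[
\log G(n)=\frac n2\log\frac{2\pi n}{e^4}+O\Bigl(\frac n{\log n}\Bigr).
\]
In particular, $G(n)^{1/n}\sim\sqrt{2\pi n}/e^2$.
\end{theorem}

For comparison, at each of $n=16,24,32$ the exact value of $\log G(n)$ exceeds the main term by about $1.51\sqrt n$.

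\begin{corollary}\label{typical}
Fix $\varepsilon>0$ and a bounded Lipschitz function $f$, and let $Z$ be standard normal. All but an exponentially small proportion of graceful permutations $(a_1,\dots,a_n)$ have $a_1$ and $a_n$ within $\varepsilon n$ of $n/2$, and satisfy
\[
\biggl|\frac1n\sum_{t<n}f\biggl(\frac{a_t+a_{t+1}-n+1}{\sqrt{n-|a_t-a_{t+1}|}}\biggr)-\E f(Z)\biggr|\le\varepsilon .
\]
\end{corollary}

The upper bound starts, like Lemma 1 of \cite{Fl}, by comparing a sum over labels with a sum over differences. This shows that graceful permutations are rigid: most edges lie within $O(\sqrt n)$ of their positions in the trivial example. We then use the entropy method of Radhakrishnan \cite{Ra} and Linial and Luria \cite{LL}.

The same rigidity is the obstacle to a lower bound. We overcome it by decomposing the problem exactly into about $\sqrt n$ flexible pieces, which we call hexagons. A random matching with Gaussian weights supplies the count, and we complete it inside the hexagons. The completion adapts three known ideas: R\"odl's nibble \cite{Ro}, Keevash's algebraic templates \cite{Ke}, and the regularity boosting of Glock, K\"uhn, Lo and Osthus \cite{GKLO}. We prove the versions we need. The only outside tools are standard entropy and concentration inequalities.

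\subsection*{Notation}
Throughout, $n$ is large, $L=\log n$, and $\tO(f)$ means $O(fL^{O(1)})$. An edge $\{a,b\}$ with $0\le a<b<n$ has \emph{row} $i=a$, \emph{column} $j=n-1-b$, \emph{level} $\sigma=i+j$ and \emph{offset} $s=i-j$. Thus $\sigma=n-1-(b-a)$, $|s|\le\sigma$ and $s\equiv\sigma\pmod 2$. Up to reversal, a graceful permutation is a Hamilton path with exactly one edge on each level $0,\dots,n-2$.

\section{The upper bound}\label{upper}

Let $s_\sigma$ be the offset on level $\sigma$ of a graceful permutation.

\begin{lemma}\label{rigid}
After omitting $O(n^{2/3})$ levels, $\sum_\sigma s_\sigma^2/(\sigma+1)\le n$.
\end{lemma}

\begin{proof}
Fix an integer $0\le t<n$ and put $F(y)=(t-y)_+$. Every edge satisfies $F(2i)+F(2j)-2F(\sigma)=(|s|-|t-\sigma|)_+$. Each row and each column occurs at most twice, so
\begin{equation}\label{tent}
\sum_\sigma(|s_\sigma|-|t-\sigma|)_+\le4\sum_{i\ge0}F(2i)-2\sum_{\sigma\ge0}F(\sigma)=2\lceil t/2\rceil\le t+1.
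\end{equation}
Hence $\sum_\sigma W_\sigma\le n$, where $W_\sigma=\sum_{t=0}^{n-1}(|s_\sigma|-|t-\sigma|)_+/(t+1)$.

As a function of $t\in\mathbb Z$, the numerator is symmetric about $\sigma$, vanishes for $t<0$, and has sum $s_\sigma^2$. So $W_\sigma\ge s_\sigma^2/(2n)$, and at most $2n^{2/3}$ levels have $|s_\sigma|>n^{2/3}$. Omit these and the levels above $n-n^{2/3}$. The remaining levels have $\sigma+|s_\sigma|\le n$, and for them convexity gives $W_\sigma\ge s_\sigma^2/(\sigma+1)$.
\end{proof}

Give each vertex two \emph{slots}, and place the ends of the edges of a graceful path in distinct slots. There are $2^{n-1}G(n)$ such slotted undirected paths. Choose one uniformly, and let $e_\sigma$ be its slotted edge on level $\sigma$. With $v=\sigma+1$, give each of the $4v$ candidates for $e_\sigma$ the weight
\[
w(e)=\tfrac14\Bigl(\sqrt{2/(\pi v)}\,\exp(-s^2/2v)+n^{-2}\Bigr),
\]
where $s$ is its offset. Each weight is $O(v^{-1/2})$, and their sum is at most $1+O(v^{-1/2})$.

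Give the levels independent uniform times in $[0,1]$, and reveal the edges in decreasing order of time. Let $Y_\sigma$ be the total weight of the candidates on level $\sigma$ that share no slot with an edge revealed earlier. The chain rule and Gibbs' inequality give
\[
\log(2^{n-1}G(n))\le\sum_\sigma\bigl(\E\log(1/w(e_\sigma))+\E\log Y_\sigma\bigr).
\]
Fix the path and the time $t$ of $\sigma$. For all but $O(1)$ candidates, the two slots are occupied by two different edges other than $e_\sigma$. Such a candidate is counted in $Y_\sigma$ with probability $t^2$. By Jensen's inequality,
\[
\E\log Y_\sigma\le\int_0^1\log\bigl(t^2+O(v^{-1/2})\bigr)\,dt=-2+O(v^{-1/4}).
\]
By Lemma \ref{rigid}, using $w(e)\ge n^{-2}/4$ on the omitted levels,
\[
\sum_\sigma\log\frac1{w(e_\sigma)}\le n\log4+\frac12\sum_{v<n}\log\frac{\pi v}2+\frac n2+\tO(n^{2/3}).
\]
Stirling's formula now gives $\log G(n)\le\frac n2\log(2\pi n/e^4)+O(n^{3/4})$.

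\section{Hexagons}

Let $N=\lceil\sqrt n\,\rceil$, and let $m\ge2$ be least with $\Delta:=n-1-N^2+m^2+m\ge0$. Put $K=N-m$ and $D=n-K^2$. Then
\[
m,\Delta=O(n^{1/4}),\qquad D=m(2K-1)+\Delta+1 .
\]
Write $T_k=k(k+1)/2$. For $0\le k<K$, the \emph{hexagon} $H_k$ is a set of \emph{points} of three kinds. For each integer \emph{coordinate} $t\in[-k,k]$ it contains
\begin{itemize}
\item a \emph{row slot} for row $T_k+t$, at the vertex $T_k+t$;
\item a \emph{column slot} for column $T_k+t$, at the vertex $n-1-T_k-t$;
\item the level $2T_k-t$.
\end{itemize}
Slots in different hexagons are different points. The levels of $H_k$ fill $[k^2,(k+1)^2)$. A row or column in $[T_k,T_{k+1})$ has one slot in $H_k$, one in $H_{k+1}$ if $k+1<K$, and no others. Since $2T_K\le n$, no vertex has slots of both kinds.

A \emph{triple} consists of a slot for a row $i$, a slot for a column $j$, and the level $i+j$. Its points may lie in different hexagons. It represents the edge $\{i,n-1-j\}$. Any two points lie in at most two common triples. A \emph{matching} is a set of disjoint triples, which we also regard as a graph.

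The triples inside $H_k$ are exactly the solutions of $x+y+z=0$, where $(x,y,z)$ lists the row, column and level coordinates. Give them the weights
\begin{equation}\label{hex}
h_{(x,y,z)}=\frac{|x|+|y|+|z|}{2k(k+1)},
\end{equation}
a discrete form of the Gross--Wagner density \cite{GW}. Every point then has weighted degree $1$, because for $0\le x\le k$
\[
x(2k+1-x)+k(k+1)+(k-x)(k-x+1)=2k(k+1).
\]

Let $k_0=\lfloor K/L\rfloor$. We fill the levels below $k_0^2$ and those from $K^2$ onwards explicitly.

\subsection*{Low levels}
For each $k<k_0$, take the triples of $H_k$ with $y=x+k$ for $x\le0$, and with $y=x-k-1$ for $x\ge1$. They partition $H_k$. The edges taken from $H_0,\dots,H_k$ form $k+1$ paths, which join row $T_k+t$ to column $T_k+k-t$ for $0\le t\le k$. Indeed, by induction the earlier paths have ends with $H_k$-coordinates $x=t-k$ and $y=-1-t$, where $0\le t<k$. These ends are extended to $y=t$ and $x=k-t$, and the edge $(x,y)=(0,k)$ is a new path.

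\subsection*{High levels}
Number the vertices from $T_{K-1}$ to $n-1-T_{K-1}$ as $0,\dots,K+D-1$. In $H_{K-1}$, a row coordinate $x\ge0$ corresponds to the number $x$, and a column coordinate $y\ge0$ to the number $K+D-1-y$.

Join each vertex of $[0,D-1]$ to its mirror image in that interval, and do the same for $[K,K+D-2]$, omitting loops. This uses each difference $1,\dots,D-1$ once, that is, each level from $K^2$ to $n-2$. Exactly one of the two intervals has an integer midpoint. Join this midpoint to $K+D-1$ by a \emph{virtual edge}.

The vertices in $[K,D-1]$ now have degree two, and the other numbered vertices have degree one. There is no cycle, because the virtual edge is pendant and the two reflections compose to translation by $2K-1$. For $\Delta<x<K$, the path starting at $x$ is
\[
x,\ D-1-x,\ x+(2K-1),\ \dots,\ x+m(2K-1).
\]
To see this, note that its first term is below $K$, its last is at least $D$, and all the others lie in $[K,D-1]$. In particular no reflection fixes a term, since the sequence would then retrace itself. The path ends at the column coordinate $K+\Delta-x$.

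\subsection*{The remaining problem}
Let $F$ be the spanning forest formed by the low edges, the high edges and the virtual edge. From now on, only the hexagons with $k_0\le k<K$ and their points are considered. They all have $k=\sqrt n\,L^{O(1)}$. At each vertex, the degree in $F$ plus the number of slots is two. So each component of $F$ is a path, possibly trivial, with two slots at its ends. Call these two slots \emph{mates}. The mated pairs are as follows.
\begin{itemize}
\item A slot of $H_k$ with coordinate $t\ge0$, where $k<K-1$, is mated to the slot of the same kind in $H_{k+1}$ with coordinate $t-k-1$.
\item In $H_{k_0}$, row $x<0$ is mated to column $-k_0-1-x$.
\item In $H_{K-1}$, row $x>\Delta$ is mated to column $K+\Delta-x$.
\item The $O(n^{1/4})$ slots of $H_{K-1}$ with coordinates in $[0,\Delta]$ are mated among themselves. Call them \emph{irregular}, and all other slots \emph{regular}.
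\end{itemize}
In particular,
\begin{equation}\label{mates}
\text{regular mates in the same $H_k$ have coordinates with } |x+y|>k.
\end{equation}
Call row slots in even hexagons and column slots in odd hexagons \emph{out-slots}, and the others \emph{in-slots}. A triple inside a hexagon contains one of each, and so does a pair of regular mates.

We seek perfect matchings whose union with $F$ is a single cycle. Deleting the virtual edge from such a cycle gives a graceful path.

For a multiset of points, let $\chi_k\in\mathbb Z^3$ be the sum of
\[
(1,0,i-T_k),\qquad(0,1,j-T_k),\qquad(-1,-1,2T_k-\sigma)
\]
over its row slots, column slots and levels respectively. Call the multiset \emph{balanced} if $\chi_k=0$. This condition does not depend on $k$. Triples and hexagons are balanced. A multiset inside one hexagon is balanced exactly when the three kinds occur equally often and the coordinates sum to zero. The \emph{flux} of a triple $e$ across $k$ is
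\[
\Phi_k(e)=\chi_k\bigl(e\cap(H_{k_0}\cup\dots\cup H_k)\bigr),
\]
and the flux of a matching is the sum over its triples. If a matching has zero flux across every $k$, then the uncovered part of every hexagon is balanced.

\section{A nibble without cycles}

We say that an event holds \emph{w.o.p.} if it has probability $1-n^{-\omega(1)}$. We use McDiarmid's inequality \cite{McD} in the following form. If a function of $\tO(\sqrt n)$ independent variables changes by at most $b$ when one variable changes, then w.o.p.\ it is within $\tO(bn^{1/4})$ of its mean.

A \emph{test} is a function from triples to $[-1,1]$ that is supported on the triples whose level lies in one given hexagon.

\begin{lemma}\label{nibble}
Let $V$ be a set of points. Give the triples inside $V$ weights $0\le w_e=\tO(n^{-1/2})$, with every weighted degree at most $1$. Suppose that each triple of positive weight lies within $O(L)$ consecutive hexagons. Let $\Gamma$ be a graph in which the degree of each vertex plus its number of slots in $V$ is at most two.

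Given $n^{O(1)}$ tests $\psi$, there is a matching $M$ of triples of positive weight that creates no new cycle when added to $\Gamma$ and satisfies
\[
\sum_{e\in M}\psi(e)=\sum_ew_e\psi(e)+\tO(n^{0.48})\qquad\text{for every }\psi .
\]
If every positive weight is at least $\exp(-O(L^2))$, then there are at least $\exp(\mathcal E-2W-\tO(n^{0.98}))$ such matchings, where $\mathcal E=\sum w_e\log(1/w_e)$ and $W=\sum w_e$.
\end{lemma}

\begin{proof}
Put $\beta=n^{-1/50}$, $\theta=\beta^3$, $\kappa=1-\theta-\theta^2$ and $p_r=\kappa^r$. We run rounds $r=0,1,\dots$ while $p_r>\beta$, so there are $\tO(1/\theta)$ rounds. Initially all points of $V$ are alive, and a triple is alive when all its points are. Let $d_r(v)$ be the weight of the triples through $v$ whose other two points are alive at the start of round $r$. We stop with failure unless
\begin{equation}\label{deg}
d_r(v)\le(1+\theta)p_r^2\qquad\text{for all }v.
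\end{equation}
In round $r$, each level independently picks at most one live triple through it, choosing $e$ with probability $q_e=\theta w_e/p_r^2$. The points of picked triples die. By \eqref{deg}, this kills a given point with probability at most $1-\kappa$. Each live point may also be killed by an independent coin, chosen so that its total survival probability is exactly $\kappa$.

\emph{Tracking.} Let $q=\max q_e=\tO(n^{-1/2})$. Any $j$ points of a live triple all survive with probability $\kappa^j(1+O(q))$. Indeed, another level hits the two slots of the triple with probabilities $a,b\le2q$, and cannot hit both. We have $1-a-b=(1-a)(1-b)(1+O(ab))$, and the products $ab$ sum to $O(q)$ over all levels. The triple's own level contributes a further factor $1+O(q)$.

One pick or coin affects $O(1)$ points, and so changes $d_{r+1}(v)$ by $\tO(n^{-1/2})$. Hence w.o.p.\ $d_{r+1}(v)=\kappa^2d_r(v)+\tO(n^{-1/4})$. The accumulated error is $\tO(n^{-1/4}/\theta)=o(\theta\beta^2)$, so \eqref{deg} persists. In the same way, $Z_r=\sum_{e\text{ alive}}w_e\psi(e)$ satisfies $Z_r=p_r^3Z_0+\tO(n^{1/4}/\theta)$ w.o.p. The sum of $\psi$ over the picks of round $r$ is therefore w.o.p.
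\begin{equation}\label{round}
\theta Z_r/p_r^2+\tO(n^{1/4})=\theta p_rZ_0+\tO(n^{1/4}/\beta^2).
\end{equation}
Since $Z_0=O(\sqrt n)$ and $1-O(\beta)\le\sum_r\theta p_r\le1$, the set $P$ of all picks satisfies the required estimates.

\emph{Discarding.} At the start of a round, group the live slots into classes according to the components of the graph formed by $\Gamma$ and the triples kept so far. Each class has at most two slots. Examine the picks in order of level. Discard a pick if its two slots form one class, or if it meets a class met by an earlier pick of the same round. The kept picks form a matching $M$ that creates no new cycle.

Fix a hexagon. Its levels can pick only $\tO(\sqrt n)$ slots. By Chernoff's bound, w.o.p.\ only $\tO(\theta\sqrt n)$ picks of the round meet the classes of these slots. While this bound holds, each of its levels conflicts with an earlier pick with conditional probability $\tO(\theta^2/\beta^2)$. The expected number of its picks that join the two slots of a class is $\tO(1)$. So w.o.p.\ it loses $\tO(\theta^2\beta^{-2}\sqrt n)$ picks per round, and $\tO(\beta\sqrt n)=\tO(n^{0.48})$ in total. This proves the first assertion.

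\emph{Counting.} For every hexagon, include the tests given by $1$ and by a suitable constant multiple of $L^{-2}\log(1/w_e)$. Call a run successful if all the estimates above hold. Let $r(e)$ be the round in which $e$ is picked. By \eqref{round} and $\sum_r\theta p_r\log(1/p_r)=1+\tO(\beta)$, a successful run satisfies
\[
\sum_{e\in P}\log\frac1{w_e}\approx\mathcal E,\qquad
\sum_{e\in P}\log\frac1{p_{r(e)}}\approx W,\qquad
\sum_r\sum_{e\text{ alive}}q_e\approx W,
\]
with errors $\tO(n^{0.98})$. Levels contribute only $O(\theta n)$ to the last sum in the rounds in which they pick. So the probability of this run is the product of its coin probabilities times at most
\[
\exp\bigl(-W+\tO(n^{0.98})\bigr)\prod_{e\in P}\frac{\theta w_e}{p_{r(e)}^2}
=\exp\bigl(-\mathcal E+2W+\tO(n^{0.98})\bigr)\prod_{e\in P}\theta p_{r(e)} .
\]
Fix $P$, and sum first over the coin outcomes and then over the values $r(e)$. Each summation contributes a factor at most $1$. Since success has probability at least $1/2$, at least $\exp(\mathcal E-2W-\tO(n^{0.98}))$ sets $P$ occur in successful runs. Finally $|P\setminus M|=\tO(n^{0.98})$, so each $M$ comes from at most $\exp(\tO(n^{0.98}))$ of them.
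\end{proof}

\section{Gadgets}

A \emph{gadget} is one of the random lists of $O(1)$ triples described below. There are $n^{O(1)}$ gadgets, each lying in $O(1)$ consecutive hexagons. The \emph{support} of a list consists of its points and the mates of its slots. For a connector, we leave the two prescribed ends and their mates out of the support.

Each gadget is generated by independent uniform integers from intervals of length $\Omega(k)$. Up to rounding, each of its points other than a prescribed end is a nonconstant affine function of these integers. Consequently
\begin{equation}\label{diffuse}
\text{any given point lies in the support with probability }\tO(n^{-1/2}).
\end{equation}
An outcome is \emph{proper} if its triples are disjoint, its support has no irregular slot, and, unless it is a connector, no two of its slots are mates. Every gadget will be proper with probability $1-\tO(n^{-1/4})$. The condition on irregular slots follows from \eqref{diffuse}. When working in $H_k$, we write $\ell=\lfloor k/1000\rfloor$.

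\subsection*{Transfers}
Let $k<K-1$ and $t\in[k/4,3k/4]$, and join row $T_k+t$ to column $T_k+t'$.

If $t'\in[0.8k,k]$, the level lies in $H_{k+1}$. Use the row slot in $H_k$ and the column slot in $H_{k+1}$. The flux across $k$ is then $(1,0,t)$. If $t'\in[0,0.2k]$, the level lies in $H_k$. Use the row slot in $H_{k+1}$ and the column slot in $H_k$. The flux is then $-(1,0,t)$. Exchanging rows and columns gives $\pm(0,1,t)$.

A \emph{single transfer} is one of these four types of triple, with $t$ and $t'$ random. For an integer $0<|\delta|\le k/8$, a \emph{double transfer} consists of triples of fluxes $(1,0,t+\delta)$ and $-(1,0,t)$, where $t\in[3k/8,5k/8]$ and both values of $t'$ are random. It has flux $(0,0,\delta)$ and uses four distinct vertices. Transfers have zero flux across every other index.

\subsection*{Connectors}
Let $p$ be an out-slot and $p'$ an in-slot, in equal or adjacent hexagons. A \emph{connector} from $p$ to $p'$ is a sequence of triples, each inside a hexagon. The first contains $p$, the last contains $p'$, and the in-slot of each is the mate of the out-slot of the next.

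Call a slot of $H_k$ \emph{small} if its coordinate has absolute value at most $0.4k$. An in-slot and an out-slot of $H_k$ lie in a triple of $H_k$ if both are small or their coordinates have opposite signs. Here zero may be given either sign. So we can take the following steps from an out-slot.
\begin{itemize}
\item[(A)] Go to a random in-slot of opposite sign and absolute value in $[0.7k,0.8k]$, and then to its mate. This mate is small.
\item[(B)] If the current slot is small, go to a random in-slot of a chosen sign and absolute value in $[0.2k,0.3k]$, and then to its mate.
\end{itemize}
For $d\ge2$, step (B) followed by $d-1$ steps (A) leads from a small out-slot to a small out-slot $d$ hexagons away. It can do so in either direction in which there is room.

Take one step (A) from $p$, and one step (A) backwards from $p'$. The latter reaches a small in-slot $p''$. From the small out-slot, travel ten hexagons in a direction with room, travel back to the hexagon of $p''$, and finish with the triple through $p''$. Two slots of this list are either designated mates or depend on different random integers, and its levels depend on different sets of random integers. So the triples are disjoint with probability $1-O(1/k)$.

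\subsection*{Switches}
In $H_k$, choose $t_1,\dots,t_4\in[-\ell,\ell]$ at random, with indices modulo $4$. Let $u_i$ be the out-slot with coordinate $t_i$, and $v_i$ the in-slot with coordinate $-t_i-t_{i+1}$. A \emph{switch} consists of the four triples joining $u_i$ to $v_i$, whose levels have coordinates $t_{i+1}$. They are disjoint with probability $1-O(1/k)$, and they contain no regular mates by \eqref{mates}.

To \emph{toggle} the switch is to replace them by the triples joining $u_{i+1}$ to $v_i$, whose levels have coordinates $t_i$, or conversely. Both states cover the same points.

\subsection*{Moves}
Consider a multiset of points of $H_k$, called \emph{holes}. To \emph{open} a triple is to add its three points to the multiset, and to \emph{close} it is to remove them. We describe two operations on row holes. The other kinds are treated by permuting the coordinates cyclically.

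To \emph{split} a hole $a$, choose $y$ within $\ell$ of $-a/2$ and $x_1,x_2$ within $\ell$ of $a/4$, all at random. Put $z=-a-y$. Then
\[
\text{open }(x_1,y,-x_1-y),\ (x_2,-x_2-z,z);\qquad\text{close }(a,y,z).
\]
This replaces $a$ by four holes within $2\ell$ of $a/4$.

To \emph{shift} two holes $a,a'$ to $t$ and $t'=a+a'-t$, choose $v\in[-\ell,\ell]$ at random. Then
\begin{align*}
&\text{open }(t,v,-t-v),\ (t',v+t-a,-v-a');\\
&\text{close }(a,v+t-a,-t-v),\ (a',v,-v-a').
\end{align*}

A \emph{trio} consists of one hole of each kind. Take two trios whose coordinates are at most $23\ell$ in absolute value and have total $\Sigma$, where $|\Sigma|\le21\ell$. To \emph{merge} them, choose $x,y\in[-\ell,\ell]$ at random. Shift the two rows with $t=x$, the two columns with $t=y$, and the two levels with $t=\Sigma-x-y$. The three values $t'$ sum to zero, so we close them. One trio remains, and its coordinates sum to $\Sigma$. All coordinates used are at most $k/10$ in absolute value.

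A \emph{move} is a split or a merge. The formulas show that moves have the following property.
\begin{itemize}
\item[(S)] Each new hole equals any given point with probability $O(1/k)$. Each triple that is closed on an input hole equals any given triple with probability $O(1/k)$. Every other opened or closed triple does so with probability $O(1/k^2)$.
\end{itemize}

\begin{lemma}\label{clear}
A nonempty balanced multiset $S$ in $H_k$ can be emptied by $O(|S|)$ moves followed by one closing, whatever the outcomes of the random choices. Every closed triple uses at most one original hole.
\end{lemma}

\begin{proof}
Split all holes through four generations. All coordinates are then at most $k/256+8\ell/3\le7\ell$ in absolute value. The holes are still balanced, so we can group them into trios. The sums of these trios lie in $[-21\ell,21\ell]$ and total zero. Order the trios so that all partial sums lie in this interval, and merge them in that order. The final trio has sum zero, and we close it.
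\end{proof}

We now realise openings by exchanges in a matching. A triple of $H_k$ is \emph{basic} if two of its coordinates differ by at most $1$. Each point lies in $O(1)$ basic triples.

For each triple $e=(x,y,z)$ of $H_k$, fix decompositions $-x=x'+x''$, $-y=y'+y''$ and $-z=z'+z''$ into integers differing by at most $1$, with $x'+y'+z'=0$. This is possible because an even number of $x,y,z$ are odd. Put
\begin{align*}
B(e)&=\{(x,x'',x'),\ (y',y,y''),\ (z'',z',z)\},\\
B^*(e)&=\{(y',z',x'),\ (z'',x'',y'')\}.
\end{align*}
The triples of $B(e)$ are basic, and they cover the same points as $B^*(e)\cup\{e\}$. So replacing the three triples $B(e)$ by $B^*(e)$ in a matching uncovers exactly the points of $e$.

The gadget of a move consists of the lists $B(e)$ for its opened triples $e$. It has at most $18$ triples. We check that it is almost always proper.

The coordinates of the opened triples are affine forms in the random integers. Their linear parts are distinct and nonzero, with coefficients in $\{0,\pm1\}$. Each such coordinate $t$ contributes one point of each kind, with coordinate $t$ or $-t/2+O(1)$. A repeated point therefore forces $t_1-t_2=O(1)$ or $2t_1+t_2=O(1)$ for two different forms, and this has probability $O(1/k)$.

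All coordinates in the gadget are at most $0.3k$ in absolute value, except possibly $y$ and $z$ in a split. These two are at most $k/2+\ell$ in absolute value and sum to $-a$. So \eqref{mates} excludes regular mates.

\section{The lower bound}

Put $J=\lfloor K/L^2\rfloor$, $\gamma=L^{-2}$ and $\eta=n^{-1/1000}$. Call $k$ \emph{interior} if $k_0+J+L^2\le k\le K-J-L^2$. Call a flux \emph{small} if it is $(\tO(n^{0.48}),\tO(n^{0.48}),\tO(n^{0.98}))$.

\subsection*{Step 1: Gaussian matchings}
Let $\sigma$ be a level of $H_k$, where $k_0+J\le k\le K-J$. This excludes only $O(n/L^2)$ of the $n-1$ levels. Let $g_\sigma$ be the probability distribution proportional to $\exp(-s^2/2k^2)$ on the integers $s\equiv\sigma\pmod2$ with $|s|\le kL$. Give each of the four triples with level $\sigma$ and offset $s$ the weight
\[
w_e=(1-n^{-1/3})\,g_\sigma(s)/4 .
\]
All other triples have weight zero. Each weighted triple lies within $O(L)$ consecutive hexagons. For weighted levels within $O(L)$ hexagons of $H_k$, we have
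\begin{equation}\label{gauss}
g_\sigma(s)=\bigl(1+\tO(1/k)\bigr)g(s),\qquad g(s)=\frac{\sqrt{2/\pi}}k\exp(-s^2/2k^2),
\end{equation}
on the support of $g_\sigma$. The truncated tails of $g$ have mass $n^{-\omega(1)}$, and $\sum_{s\in\mathbb Z}g(s)=2+O(1/k)$.

A slot for row $i$ has weighted degree $\frac12(1-n^{-1/3})\sum_\sigma g_\sigma(2i-\sigma)$, and similarly for columns. So all degrees are at most $1$, and in interior hexagons they are $1-O(n^{-1/3})$. The entropy of $g_\sigma$ is $\frac12\log(\pi e\sigma/2)+\tO(1/k)$. In the notation of Lemma \ref{nibble}, this gives
\begin{equation}\label{count}
\mathcal E-2W=n\log4+\frac n2\log\frac{\pi n}2-2n+O(n/L).
\end{equation}

The variance $k^2$ makes the flux cancel. Precisely, for interior $k$,
\begin{equation}\label{flux}
\sum_ew_e\Phi_k(e)=\bigl(\tO(1),\tO(1),\tO(\sqrt n)\bigr).
\end{equation}
To prove this, put $u=\sigma-(k+1)^2$. Let $\omega$ equal $1$ below $-k-1$, $\frac12$ on $[-k-1,k+1)$, and $0$ thereafter. For an edge of level $\sigma$ and offset $s$, the proportions of its row slots and column slots in hexagons of index at most $k$ are $\omega(u+s)$ and $\omega(u-s)$.

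In the third entry of the flux we may replace $T_k$ by $(k+1)^2/2$, since this changes it by $O(k)$ times the sum of the first two entries. Averaged over the four choices of slots, the three entries are then
\[
\omega(u\pm s)-\mathbf 1_{u<0},\qquad
\tfrac12(u+s)\omega(u+s)+\tfrac12(u-s)\omega(u-s)-u\mathbf 1_{u<0}.
\]
They vanish for $|u|>|s|+k+1$. Their integrals in $u$ are $\mp s$ and $((k+1)^2-s^2)/2$, and their total variations are $O(1)$ and $\tO(k)$. A sum over one parity class of $u$ equals half the integral, up to an error bounded by the total variation. Now \eqref{flux} follows from \eqref{gauss} and
\[
\sum_sg(s)s=0,\qquad\sum_sg(s)\bigl((k+1)^2-s^2\bigr)=O(k).
\]

Apply Lemma \ref{nibble} with $\Gamma=F$. As tests use $|e\cap H_k|/3$ and the entries of $\Phi_k(e)$ on weighted triples, with the third entry divided by $O(L\sqrt n)$. Split each of these according to the hexagon containing the level. We obtain at least $\exp(\mathcal E-2W-\tO(n^{0.98}))$ matchings $M$ with the following properties. The graph $F\cup M$ is a forest. For every interior $k$, the flux $\Phi_k(M)$ is small, and $M$ covers all but $\tO(n^{0.48})$ points of $H_k$. In particular $|M|=n-O(n/L^2)$.

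Fix any such $M$. We will construct a graceful path containing all but $O(n/L^2)$ of its edges.

\subsection*{Step 2: making room}
Put
\[
\varphi_k=(1-\gamma)\min\bigl\{1,\ (k-k_0-J)_+/J,\ (K-J-k)_+/J\bigr\},\qquad\rho_k=1-\varphi_k\ge\gamma .
\]
Retain each triple of $M$ independently, with probability $\varphi_k$ if its level is in $H_k$. Let $M'$ be the retained matching, and $R$ the set of points it leaves uncovered. W.o.p.\ we have $|M\setminus M'|=O(n/L^2)$, and the following hold.
\begin{itemize}
\item[(R1)] Every flux $\Phi_k(M')$ is small.
\item[(R2)] For every $p\in H_k$, the triples of $H_k$ through $p$ whose other points lie in $R$ have total $h$-weight $\rho_k^2+\tO(n^{-0.02})$.
\item[(R3)] Every gadget has its support in $R$ with probability at least $L^{-O(1)}$.
\end{itemize}

By McDiarmid's inequality, it is enough to check the means. One retention choice changes a flux by $(O(1),O(1),\tO(\sqrt n))$. By \eqref{hex} and \eqref{diffuse}, it changes the quantities in (R2) and (R3) by $\tO(n^{-1/2})$.

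Over $O(L)$ hexagons, $\varphi_k$ changes by $\tO(n^{-1/2})$. It is also $\tO(n^{-1/2})$ when $k$ is not interior. This gives the mean in (R1). It also shows that all but $\tO(n^{0.48})$ points of $H_k$ lie in $R$ with probability $\rho_k+\tO(n^{-1/2})$. Only $O(1)$ triples through $p$ have their other two points in a common triple of $M$, so the mean in (R2) follows. Finally, a fixed set of $C$ points lies in $R$ with probability at least $\gamma^C$, which gives the mean in (R3).

Fix such an $M'$. By (R3) and \eqref{diffuse}, we have the following.
\begin{itemize}
\item[(G)] Forbid any $O(\sqrt{\eta n})$ points in each hexagon. Then, with probability at least $L^{-O(1)}$, any given gadget is proper and its support lies in $R$ and avoids the forbidden points.
\end{itemize}

\subsection*{Step 3: balancing the hexagons}
For each $k<K-1$, cancel the first two entries of $\Phi_k(M')$ with single transfers. Then cancel the third entry with double transfers. By (R1), this takes $\tO(n^{0.48})$ transfers for each $k$. By (G), we can choose them greedily with disjoint supports in $R$. Let $A$ be the set of their triples.

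The edges of $A$ are isolated in $F\cup M'\cup A$, so this graph is a forest. The matching $M'\cup A$ has zero flux across every index. It therefore leaves a balanced set uncovered in each hexagon.

\subsection*{Step 4: a template}
Sample each basic triple independently with probability $\eta$. Keep a sampled triple if its two slots are regular and are not mates, and its support lies in $R$ and avoids the supports of $A$ and of all other sampled triples. Let $\cT$ be the set of kept triples.

Consider a proper outcome of a move gadget whose support lies in $R$ and avoids that of $A$. It is contained in $\cT$ with probability at least $\eta^{18}/2$. By \eqref{diffuse}, one sampling decision affects outcomes of total probability $\tO(n^{-1/2})$. So by (G) and McDiarmid's inequality we can fix $\cT$, with $O(\eta\sqrt n)$ triples in each hexagon, such that:
\begin{itemize}
\item[(T)] Every move gadget is proper and contained in $\cT$ with probability at least $n^{-0.018}L^{-O(1)}$.
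\end{itemize}
In particular, $\cT$ meets every hexagon.

\subsection*{Step 5: a chain of switches}
For each slot of $\cT$, place a switch in the same hexagon. Write $\bar p$ for the mate of $p$. Give each switch connectors from $\bar v_1$ to $\bar u_3$ and from $\bar v_2$ to $\bar u_4$. Together with $F$, these form two \emph{strands}
\[
u_1v_1\cdots u_3v_3\quad\text{and}\quad u_2v_2\cdots u_4v_4 .
\]
After toggling, the strands are
\[
u_1v_4\quad\text{and}\quad u_2v_1\cdots u_3v_2\cdots u_4v_3 .
\]
So toggling exchanges the ends of the two strands. If the strands lie on different cycles of a $2$-regular graph, toggling merges these cycles.

Order the switches by hexagon. Connect $\bar v_3$ of each switch to $\bar u_1$ of the next. For each slot $p$ of $\cT$, also connect $\bar p$ with the switch of $p$, using $\bar u_2$ if $\bar p$ is an out-slot and $\bar v_4$ otherwise.

These gadgets involve $O(\eta\sqrt n)$ points in each hexagon. By (G), we can choose first the switches and then the connectors greedily. Each is proper and has its support in $R$, disjoint from all earlier supports, including those of $A$ and $\cT$. Let $C$ be the set of their triples.

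\subsection*{Step 6: a fractional perfect matching}
Let $V_k$ be the part of $H_k$ not covered by $M'\cup A\cup\cT\cup C$. It is balanced, because each triple of $\cT\cup C$ lies inside a hexagon. It is obtained from $R\cap H_k$ by deleting $O(\eta\sqrt n)$ points. We claim that the triples inside $V_k$ have nonnegative weights of size $\tO(n^{-1/2})$ for which every degree is exactly $1$.

By (R2), there is a rational $\lambda=\rho_k^{-2}-\tO(\eta)\ge1/2$ such that the weights $\lambda h_e$ on these triples give each $p\in V_k$ degree $1-f(p)$, where $0\le f(p)=\tO(\eta)$. Take a very large integer $Q$ for which $Qf$ is integral. Then $Qf$ is a balanced multiset. If it is empty, we are done.

Otherwise, empty it as in Lemma \ref{clear}. Make each move at random, conditioned on the event that all points of its opened triples lie in $V_k$ and have coordinates of absolute value at least $k\sqrt\eta$. By (G), this conditioning increases the probabilities in (S) by a factor $\tO(1)$.

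There are $\tO(\eta Qk)$ moves. Hence each point is an input hole $\tO(\eta Q)$ times in expectation. By (S) again, each triple is opened or closed $\tO(\eta Q/k)$ times in expectation. Let $c_e$ be the expected number of closings of $e$ minus the expected number of openings, divided by $Q$. Then
\[
\sum_{e\ni p}c_e=f(p),\qquad|c_e|=\tO(\eta/k).
\]
If $c_e\ne0$, then $e$ lies inside $V_k$ and contains a point of an opened triple, so $h_e\ge\sqrt\eta/(2k+2)$. The weights $\lambda h_e+c_e$ are therefore nonnegative, and the claim follows.

\subsection*{Step 7: completing the path}
Apply Lemma \ref{nibble} to these weights on $\bigcup_kV_k$, with $\Gamma=F\cup M'\cup A\cup C$ and the constant test for each hexagon. We obtain a matching $M''$ that creates no new cycle. In each $V_k$ it leaves uncovered a balanced set $S_k$ of $\tO(n^{0.48})$ points.

Empty each nonempty $S_k$ as in Lemma \ref{clear}. For every move, choose a proper outcome of its gadget that consists of triples of $\cT$ not used before. This is possible by (T), because the gadget meets a previously used triple with probability only $\tO(n^{-0.02})$. Realise each opening by replacing $B(e)$ with $B^*(e)$, and each closing by adding the closed triple.

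This turns $\cT$ into a matching $\cT'$ that covers exactly the points of $\cT$ and of the sets $S_k$. Every triple of $\cT'$ contains at least two points of $\cT$, and hence a slot of $\cT$.

Now $\Gamma\cup M''\cup\cT'$ is a $2$-regular graph on all $n$ vertices. Apart from the virtual edge, it has exactly one edge on each level. We claim that every cycle passes through a switch. A cycle that uses an edge of $\cT'$ passes through a slot of $\cT$ and its mate, and so uses an edge of $C$. Any other cycle lies in $\Gamma\cup M''$, hence in $\Gamma$, and so also uses an edge of $C$ by Step 3. Every connector leads to a switch, which proves the claim.

As long as some switch has its strands on different cycles, toggle it. Each toggle merges two cycles, so the process stops. At that point each switch lies on a single cycle, and the chain of connectors forces this cycle to be the same for all switches. There is therefore only one cycle. Deleting the virtual edge leaves a graceful path that contains $M'$.

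\subsection*{Step 8: counting}
We can recover $M$ from this path by specifying three things:
\begin{itemize}
\item the $O(n/L^2)$ edges of the path that are not in $M'$;
\item the slots used by the edges of $M'$, in at most $2^n$ ways;
\item the $O(n/L^2)$ triples of $M\setminus M'$.
\end{itemize}
So each path arises from at most $2^n\exp(O(n/L))$ matchings $M$. By \eqref{count},
\[
\log G(n)\ge n\log2+\frac n2\log\frac{\pi n}2-2n-O(n/L)=\frac n2\log\frac{2\pi n}{e^4}-O(n/L).
\]
Together with Section \ref{upper}, this proves Theorem \ref{main}. \qed

\section{Proof of Corollary \ref{typical}}

The argument of Section \ref{upper} applies to any subfamily of graceful paths. By Theorem \ref{main}, it is enough to lower its bound by $\Omega(n)$ for each exceptional family.

Suppose that a path has an end $a\le(\frac12-\varepsilon)n$. Then row $a$ occurs at most once, so the right side of \eqref{tent} decreases by $(t-2a)_+$. The bound in Lemma \ref{rigid} decreases by at least $\varepsilon^2n$ for large $n$, and the entropy bound by at least $\varepsilon^2n/2$. An end $a\ge(\frac12+\varepsilon)n$ is handled in the same way using columns.

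For the second assertion we may assume that $\E f(Z)=0$. Multiply the weights of Section \ref{upper} by $\exp(\lambda f(s/\sqrt v))$, where $\lambda>0$ is a small constant. The total weight on a level is then at most $1+O(\lambda^2)+O(v^{-1/2})$. For the family of paths with $\sum_\sigma f(s_\sigma/\sqrt{\sigma+1})\ge\varepsilon n/2$, the entropy bound decreases by $(\lambda\varepsilon/2-O(\lambda^2))n=\Omega(n)$. Applying the same argument to $-f$ completes the proof. \qed

\end{document}
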